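\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\X}{\mathcal X}
\newcommand{\J}{\mathcal J}
\newcommand{\bj}{\mathbf j}
\newcommand{\bt}{\mathbf t}
\newcommand{\ve}{\varepsilon}
\newcommand{\ess}{\mathrm{ess}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{rmk}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Anisotropic damping of positive order]{Sharp exponential decay for waves with anisotropic damping of positive order}
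\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider waves on a compact Riemannian manifold, damped by a sum of squares of pseudodifferential operators with real principal symbols. The damping may have any order $m\ge0$. Its step $\kappa$ is the length of the Poisson brackets needed to make these symbols, transported by the geodesic flow, an elliptic system. Geometric control is the case $\kappa=1$. We show that the energy decays exponentially exactly when $2-2/\kappa\le m\le2$ and unique continuation holds. The one exception is $m=2$, $\kappa=\infty$, where the principal symbols do not determine the answer. For every $m<2$ we also find the best decay rate, in terms of the spectral abscissa and of diffusions on nilpotent groups. The case $m=0$ of both results is due to Keeler and Kleinhenz.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected Riemannian manifold of dimension $n$ without boundary, with Laplacian $\Delta\le0$. Fix $m\ge0$ and classical pseudodifferential operators $B_1,\dots,B_N\in\Psi^{m/2}_{c\ell}(M)$ whose principal symbols $b_j$ are not all identically zero. The damping $W=\sum B_j^*B_j$ has order $m$ and principal symbol $w=\sum|b_j|^2$. Our subject is the equation
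\begin{equation}\label{dwe}
\partial_t^2u-\Delta u+2W\partial_tu=0,\qquad (u,\partial_tu)|_{t=0}\in H^1(M)\oplus L^2(M),
\end{equation}
whose energy $E(u,t)=\frac12(\|\nabla u(t)\|^2+\|\partial_tu(t)\|^2)$ is nonincreasing. The \emph{best decay rate} $\alpha$ is the supremum of the $\beta$ for which an estimate
\[
E(u,t)\le Ce^{-\beta t}E(u,0),\qquad t\ge0,
\]
holds for all solutions. We say that the energy \emph{decays exponentially} if $\alpha>0$.

When $W$ is multiplication by a smooth function, exponential decay is equivalent to the geometric control condition \cite{Ra,RT}. Lebeau \cite{Le} expressed $\alpha$ through the spectrum and the averages of $W$ along geodesics; see also \cite{KT}. Keeler and Kleinhenz \cite{KK} extended both results to anisotropic damping of order $m=0$.

Internal friction is usually modeled by operators of positive order: $m=1$ for structural damping and $m=2$ for Kelvin--Voigt damping. Here less is known. Burq \cite{Bu} and Burq and Sun \cite{BS} proved that geometric control suffices for regular isotropic Kelvin--Voigt damping. Kleinhenz and Wang \cite{KW} derived resolvent bounds for abstract unbounded damping from control estimates, in general with a loss of powers of the frequency. Paunonen, Vanspranghe and Wang \cite{PVW} obtained exponential decay for damping of order at most two which is coercive at high frequency and has the unique continuation property. Their theorem covers elliptic $W$. Combined with \cite{BCN}, it also gives the sufficiency part of Theorem~\ref{T1} in the special case where the brackets below can all be taken at one time. We know of no earlier characterization of exponential decay by the symbols, or formula for $\alpha$, for anisotropic damping of positive order. This article gives both.

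Let $\varphi_t$ be the Hamilton flow of $|\xi|$ on $T^*M\setminus0$, and let $S^*M=\{|\xi|=1\}$. List the real and imaginary parts of the $b_j$ as $a_1,\dots,a_J$, and put $a_j^t=a_j\circ\varphi_t$. For $\bj=(j_1,\dots,j_q)$ and $\bt=(t_1,\dots,t_q)\in\R^q$, define the \emph{bracket of length $q$}
\[
a_\bj^\bt=\{a_{j_1}^{t_1},\{a_{j_2}^{t_2},\dots,\{a_{j_{q-1}}^{t_{q-1}},a_{j_q}^{t_q}\}\dots\}\},
\]
where $\{f,f'\}=\partial_\xi f\cdot\partial_xf'-\partial_xf\cdot\partial_\xi f'$. It is homogeneous of degree $1-q(1-m/2)$. The \emph{step} $\kappa$ is the least integer such that the brackets of length at most $\kappa$ have no common zero. We put $\kappa=\infty$ if there is no such integer. Thus $\kappa=1$ is the anisotropic geometric control condition of \cite{KK}.

\begin{assumption}[Bracket control condition]\label{A1}
The step is finite and $2-\dfrac2\kappa\le m\le2$.
\end{assumption}

\begin{assumption}[Unique continuation]\label{A2}
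No eigenfunction of $\Delta$ lies in $\ker W$.
\end{assumption}

In contrast to \cite{KK}, we include the constant eigenfunction, because $u=t$ solves \eqref{dwe} when $W1=0$.

\begin{theorem}\label{T1}
Let $m\ge0$ and $(m,\kappa)\ne(2,\infty)$. If $m\ge1$, suppose that the $b_j$ are real. Then the energy decays exponentially if and only if Assumptions~\ref{A1} and~\ref{A2} hold.
\end{theorem}

Geometric control is therefore the correct condition only for $m<1$. The condition weakens at each of the orders $1,\frac43,\frac32,\frac85,\dots$, and Section~\ref{S7} shows that each of these thresholds occurs. We also show there that the theorem is false for complex $b_j$ at every order $1\le m\le2$, and that no condition on the $b_j$ can decide the case $(m,\kappa)=(2,\infty)$.

We turn to the value of $\alpha$. Let $\Lambda=\sqrt{-\Delta}$, and let $L^2_0$ be the space of $L^2$ functions of mean zero. In the variables $U=(\Lambda u,\partial_tu)\in L_0^2\oplus L^2$ we have $2E=\|U\|^2$, and \eqref{dwe} becomes $\partial_tU=AU$. The generator and its spectral abscissa are
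\[
A=\begin{pmatrix}0&\Lambda\\-\Lambda&-2W\end{pmatrix},\qquad D_0=\sup\{\Real z:z\in\Spec A\}.
\]

The high frequency contribution takes longer to define. Let $m<2$, and let
\[
r=\lfloor 2/(2-m)\rfloor
\]
be the greatest length of a bracket of nonnegative degree. Let $\g_{d,r}$ be the free nilpotent Lie algebra of step $r$ generated by $\R^d$, and $G_{d,r}$ its simply connected group. Kirillov's theory attaches an irreducible unitary representation $\pi_\ell$ to each $\ell\in\g_{d,r}^*$. Fix $T>0$. A \emph{frame in $\R^d$} is a family $e$ of smooth maps $e_1,\dots,e_J:[0,T]\to\R^d$ with
\[
\sum_j\int_0^Te_j(t)\otimes e_j(t)\,dt=\mathrm{Id}.
\]
Equivalently, the $d$ components of $e$ are orthonormal in $L^2([0,T];\R^J)$. Put
$e_\bj^\bt=[e_{j_1}(t_1),[\dots,e_{j_q}(t_q)]\dots]$. Let $\mu_e$ be the law at time $T$ of the diffusion
\begin{equation}\label{sde}
dg_t=\sqrt2\sum_je_j(t)g_t\circ d\beta_j(t),\qquad g_0=1,
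\end{equation}
on the group, where the $\beta_j$ are independent Brownian motions. For a unitary representation $\pi$, the operator $\pi(\mu_e)=\int\pi(g)\,d\mu_e(g)$ is the propagator from $0$ to $T$ of
$\partial_tu=\sum_jd\pi(e_j(t))^2u$.

Finally, put $v=\sum_j\{\Real b_j,\Imag b_j\}$ if $m=1$, and $v=0$ otherwise. In particular $v=0$ in the setting of Theorem~\ref{T1}.

\begin{definition}\label{model}
A \emph{model} on $[0,T]$ consists of an integer $d\ge1$, a functional $\ell\in\g_{d,r}^*$, frames $e^k$ in $\R^d$, and points $\rho_k\to\infty$ in $T^*M$, such that
\begin{equation}\label{modelconv}
\int_{[0,T]^q}\big|a_\bj^\bt(\rho_k)-\ell\big((e^k)_\bj^\bt\big)\big|^2\,d\bt\longrightarrow0
\end{equation}
for every $\bj$ of length $q\le r$, and such that the limit
\[
\lim_{k\to\infty}e^{-\int_0^Tv(\varphi_t\rho_k)\,dt}\,\|\pi_\ell(\mu_{e^k})\|
\]
exists. This limit is the \emph{value} of the model. Let $\Theta(T)$ be the supremum of the values, with $\Theta(T)=0$ if there is no model, and put $L(T)=-T^{-1}\log\Theta(T)$.
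\end{definition}

\begin{theorem}\label{T2}
Let $0\le m<2$. If $m>1$, suppose that the $b_j$ are real. Then $L_\infty=\lim_{T\to\infty}L(T)$ exists in $[0,\infty]$, and
\[
\alpha=2\min\{-D_0,L_\infty\}.
\]
If $v=0$, then:
\begin{enumerate}
\item[(a)] for $m<2-2/\kappa$ we have $L_\infty=0$, and hence $\alpha=0$;
\item[(b)] for $m=2-2/\kappa$ we have $L_\infty>0$;
\item[(c)] for $m>2-2/\kappa$ we have $L_\infty=\infty$, and hence $\alpha=-2D_0$.
\end{enumerate}
\end{theorem}

\begin{rmk}
For $m<1$ the group is abelian, and the value of a model is
\[
e^{-|\ell|^2}=\lim_k\exp\Big(-\int_0^Tw(\varphi_t\rho_k)\,dt\Big).
\]
At $m=0$ this gives $L(T)=\inf_{S^*M}T^{-1}\int_0^Tw\circ\varphi_t\,dt$, and we recover the formula of \cite[Theorem 2]{KK}.
\end{rmk}

At the first new threshold, $m=1$, the formula involves only the linearization of the symbols along undamped geodesic segments. Let
\[
K_T=\{\rho\in S^*M:w(\varphi_t\rho)=0\text{ for }0\le t\le T\}.
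\]
For $\rho\in K_T$, identify $T_\rho(T^*M)$ symplectically with $\R^{2n}$, and let $Z_j(t)$ be the Weyl quantization of the linear form $da_j^t(\rho)$. Let $S_\rho(T)$ be the propagator of $\partial_tu=-\sum_jZ_j(t)^2u$ on $L^2(\R^n)$.

\begin{theorem}\label{T3}
If $m=1$, with real or complex $b_j$, then
\[
\Theta(T)=\sup_{\rho\in K_T}e^{-\int_0^Tv(\varphi_t\rho)\,dt}\,\|S_\rho(T)\|,
\]
where an empty supremum is zero.
\end{theorem}

\begin{rmk}
Describing a system of operators by limits of its brackets in the dual of a nilpotent Lie algebra is an idea of Helffer and Nourrigat \cite{HN}. It was developed for pseudodifferential systems by Nourrigat \cite{No1,No2}, and by $C^*$-algebraic methods in \cite{AMY,Mo}. The identity $\Sigma(\Pi)=\Gamma$ in Section~\ref{S4} belongs to this circle of results. We prove it because we need it for symbols that vary along the sequence. The induction in Lemma~\ref{state} follows the method of Fefferman and Phong \cite{Fe}, and the use of convolution powers in Lemma~\ref{compact} comes from Ricci and Stein \cite{RS}.
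\end{rmk}

\begin{rmk}
We do not compute $\alpha$ for $m=2$. For complex $b_j$ and $1<m\le2$, we prove only that $\kappa=1$ and Assumption~\ref{A2} imply exponential decay; see Remark~\ref{complex}.
\end{rmk}

\subsection{Outline of the article}
Theorem~\ref{T2} is proved in Sections~\ref{S2}--\ref{S5}. Section~\ref{S2} reduces it to finding the essential norm of a damped half-wave propagator. Section~\ref{S3} contains the facts we need about nilpotent groups. Section~\ref{S4} treats the case in which the symbols $a_j^t$ span a space of bounded dimension. In Section~\ref{S5} we reduce to that case by Taylor expansion on small cells in phase space. Section~\ref{S6} deduces Theorem~\ref{T1} for $m<2$ and treats $m\ge2$ directly. Theorem~\ref{T3} and the examples are in Section~\ref{S7}.

\section{Reduction to the half-wave equation}\label{S2}

Let $\X$ be the completion of $C^\infty(M)$ for the norm $(\|u\|^2+\langle Wu,u\rangle)^{1/2}$, so that $\X\subset L^2\subset\X'$. The domain of $A$ consists of the $U=(f_0,f_1)$ such that $f_1$ lies in the closure of $C^\infty$ in $H^1\cap\X$ and $\Lambda f_0+2Wf_1\in L^2$. On this domain
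\begin{equation}\label{diss}
\Real\langle AU,U\rangle=-2\sum_j\|B_jf_1\|^2,
\end{equation}
and by the Lax--Milgram theorem $A$ generates a contraction semigroup. The map $(f_0,f_1)\mapsto(f_0,-f_1)$ conjugates $A$ to $A^*$. Hence the spectrum and the resolvent norm are symmetric about the real axis.

From now until the end of Section~\ref{S5}, the hypotheses of Theorem~\ref{T2} are in force, and $s=m/2<1$. Let $X_1,\dots,X_J$ list the formally self-adjoint operators $(B_j+B_j^*)/2$ and $(B_j-B_j^*)/2i$. Then $X_j$ has principal symbol $a_j$, and
\[
W=\sum_jX_j^2+V,\qquad V=\frac12\sum_j[B_j^*,B_j].
\]
The operator $V$ has order $m-1$, or $m-2$ if the $b_j$ are real. So it is bounded, and its symbol is $v$ modulo terms of negative order. In particular $\|u\|_\X^2$ is comparable to $\|u\|^2+\sum\|X_ju\|^2$, and $\X'\subset H^{-s}$.

The domain of $A$ is contained in $H^{\min(1,2-m)}\oplus H^1$, so $A$ has compact resolvent. The half-wave operator
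\[
A_1=-i\Lambda-W,
\]
defined by its form on the closure of $C^\infty$ in $H^{1/2}\cap\X$, also generates a contraction semigroup and has compact resolvent.

For $\mathcal A=A$ or $A_1$, let $\gamma(\mathcal A)\in[0,\infty]$ be the infimum of the $\sigma\in\R$ for which there are unit vectors $U_k$ and real $\tau_k$ with
\begin{equation}\label{qm}
|\tau_k|\to\infty,\qquad(\mathcal A+\sigma-i\tau_k)U_k\to0.
\end{equation}
We write $\|\cdot\|_\ess$ for the norm modulo compact operators.

\begin{lemma}\label{GP}
As $T\to\infty$,
\[
T^{-1}\log\|e^{T\mathcal A}\|_\ess\to-\gamma(\mathcal A),\qquad
T^{-1}\log\|e^{T\mathcal A}\|\to\max\{\sup\Real\Spec\mathcal A,\,-\gamma(\mathcal A)\}.
\]
If $\beta<\gamma(\mathcal A)$, then $\mathcal A$ has finitely many eigenvalues in $\Real z\ge-\beta$.
\end{lemma}

\begin{proof}
The vectors in \eqref{qm} tend weakly to zero, and $\|e^{T\mathcal A}U_k\|\to e^{-\sigma T}$. Together with the eigenvectors, this gives the lower bounds. If $\beta<\gamma(\mathcal A)$, the resolvent exists and is uniformly bounded for $\Real z\ge-\beta$ and $|z|$ large. So this half-plane contains finitely many eigenvalues, each of finite multiplicity. On the complementary spectral subspace the semigroup is $O(e^{-\beta T})$, by the Gearhart--Pr\"uss theorem \cite[V.1.11]{EN}. This gives the upper bounds.
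\end{proof}

\begin{lemma}\label{half}
We have $\gamma(A)=\gamma(A_1)$.
\end{lemma}

\begin{proof}
It suffices to consider spectral parameters $z=-\sigma-i/h$ with $h\to0^+$. For $A$ this follows from symmetry, and for $A_1$ from $\Imag\langle A_1u,u\rangle\le0$.

First we note that errors may be measured in $\X'$. Suppose $(A-z)U=(0,F)$. The Lax--Milgram solution of $(A+i/h-1)U'=(0,F)$ satisfies $\|U'\|\le C\|F\|_{\X'}$, as one sees by pairing with $U'$ and taking real parts. Moreover $(A-z)(U-U')=-(1+\sigma)U'$. The same correction applies to $A_1$.

Next, let $\psi$ range over a bounded subset of $C_c^\infty((0,\infty))$. Then $\psi(h\Lambda)$ is bounded in $h^{1-s}\Psi^{1-s}$, so its commutators with $X_j$ and $V$ have norm $O(h^{1-s})$. It follows that $\psi(h\Lambda)$ has norm at most $C\sup|\psi|+o(1)$ on $\X$ and on $\X'$, and that $[W,\psi(h\Lambda)]\to0$ as an operator from $\X$ to $\X'$. Fix a small $\eta>0$. Let $Q=\chi(h\Lambda)$, where $0\le\chi\le1$ is smooth, is supported in $[1-\eta,1+\eta]$, and equals $1$ near $1$.

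Suppose that $(A-z)(f_0,f_1)\to0$ for unit vectors $(f_0,f_1)$. By \eqref{diss}, $f_1$ is bounded in $\X$. The functions $u_\pm=(f_1\mp if_0)/2$ satisfy
\begin{equation}\label{pm}
(\mp i\Lambda-z)u_\pm=Wf_1+o_{L^2}(1).
\end{equation}
The right side is bounded in $H^{-s}$, so $u_-$ and $(1-Q)u_+$ are $O(h^{1-s})$ in $L^2$. Therefore $\|Qf_1\|^2\to1/2$. Since $f_1=u_++u_-$,
\[
(A_1-z)Qf_1=[Q,W]f_1+\frac{z+i\Lambda}{z-i\Lambda}\,QWf_1+o_{L^2}(1),
\]
and the right side has norm at most $C\eta+o(1)$ in $\X'$.

Conversely, suppose that $(A_1-z)u\to0$ with $\|u\|=1$. In the same way, $u$ is bounded in $\X$ and $\|Qu\|\to1$. We have
\[
(A-z)(z^{-1}\Lambda Qu,\,Qu)=\Big(0,\ 2[Q,W]u-\frac{z+i\Lambda}{z}\,QWu+o_{L^2}(1)\Big),
\]
and the second component has norm at most $C\eta+o(1)$ in $\X'$.

In both cases we apply the correction above and then let $\eta\to0$ along a diagonal sequence. This produces \eqref{qm} for the other operator, with the same $\sigma$.
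\end{proof}

\section{Diffusions on nilpotent groups}\label{S3}

In Sections~\ref{S3}--\ref{S5} most objects depend on an index $k$, which we often suppress. Limits in $k$ are taken along a fixed free ultrafilter, and we may restrict $k$ to any set in that ultrafilter. Finitely many numerical sequences which converge in this sense also converge along a common subsequence, so this convention does not affect $\Theta(T)$.

Let $G$ be a simply connected nilpotent Lie group with Lie algebra $\g$. We use the following standard facts.
\begin{itemize}
\item The map $\ell\mapsto\pi_\ell$ induces a homeomorphism from the space of coadjoint orbits $\g^*/G$ onto the unitary dual $\widehat G$. For $F\in C^*(G)$, the operator $\pi_\ell(F)$ is compact \cite{Br,CG}.
\item For $F\in C^*(G)$, the function $\pi\mapsto\|\pi(F)\|$ is lower semicontinuous on $\widehat G$, and the set $\{\|\pi(F)\|\ge c\}$ is quasi-compact for every $c>0$ \cite[\S3.3]{Di}.
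\item For a unitary representation $\Pi$, let $\Sigma(\Pi)$ be the set of $\ell$ such that $\pi_\ell$ is weakly contained in $\Pi$. It is closed and $G$-invariant, and by \cite[\S3.3]{Di},
\begin{equation}\label{maxnorm}
\|\Pi(F)\|=\max_{\ell\in\Sigma(\Pi)}\|\pi_\ell(F)\|,\qquad F\in C^*(G).
\end{equation}
\item A subgroup of $G$ which maps onto $G/[G,G]$ equals $G$.
\end{itemize}
An empty maximum is zero.

\subsection{Compactness of the diffusion measures}
An \emph{asymptotic representation} is a sequence of strongly continuous maps $\pi^k$ from $G$ to unitary operators such that $\|\pi^k(g)\pi^k(g')-\pi^k(gg')\|\to0$, locally uniformly in $g$ and $g'$. The measures $\mu_e$ can be singular, but the next lemma lets us treat them like integrable functions.

\begin{lemma}\label{compact}
Let $G=G_{d,R}$ and let $e^k$ be frames in $\R^d$. Then $\mu_k=\mu_{e^k}$ converges weakly to a probability measure $\mu$. If $\phi_i\in C_c^\infty(G)$ is an approximate identity, then the following hold.
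\begin{enumerate}
\item[(a)] For every asymptotic representation, $\lim_{i\to\infty}\lim_k\|\pi^k(\mu_k)-\pi^k(\mu*\phi_i)\|=0$.
\item[(b)] We have $\mu\in C^*(G)$, and $\pi(\mu_k)\to\pi(\mu)$ in norm for every unitary representation $\pi$.
\item[(c)] If $\ell\ne0$, then $\|\pi_\ell(\mu)\|<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Embed $G$ in the tensor algebra of $\R^d$ truncated at degree $R$. There \eqref{sde} is the linear It\^o equation
\[
dg=\sqrt2\sum_je_jg\,d\beta_j+\sum_je_j^2g\,dt.
\]
Since $\sum_j\int_0^T|e_j|^2\,dt=d$, It\^o's formula and Gronwall's inequality bound every moment of $g_t$, uniformly in $t$ and in the frame. In particular the $\mu_k$ are tight, and $\mu$ exists.

The vector $x=\sum_j\int_0^Te_j\,d\beta_j$ is a standard Gaussian in $\R^d$. It is independent of the processes $\beta_j(t)-\int_0^te_j\cdot x$. The coordinates of $\log g_T$ lie in the Wiener chaoses of order at most $R$. Expanding them in Hermite polynomials of $x$ gives $g_T=P(x)$. Here $P:\R^d\to G$ is a random polynomial map of degree at most $R$, independent of $x$, whose projection to $G/[G,G]=\R^d$ is $\sqrt2x$. Its coefficients are bounded in $L^2$, uniformly in the frame. Thus $\mu_e=\mathbb E\,\nu_P$, where $\nu_P$ is the image of Gaussian measure under $P$, and the laws of $P$ are tight.

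Fix such a polynomial $P$. Let $\mathcal Z_i$ be the Zariski closure of the image of
\[
(x_1,y_1,\dots,x_i,y_i)\longmapsto P(y_1)^{-1}P(x_1)\cdots P(y_i)^{-1}P(x_i).
\]
These sets are irreducible, increasing and symmetric, and $\mathcal Z_i\mathcal Z_{i'}\subset\mathcal Z_{i+i'}$. A strict inclusion raises the dimension, and the chain is constant after its first equality. So for $q=\dim G$ the set $\mathcal Z_q$ is a subgroup. It maps onto $G/[G,G]$, and therefore equals $G$. Hence the $q$th map is a submersion outside a proper algebraic set. By the local normal form of submersions, the measure
\[
F_P=(\check\nu_P*\nu_P)^{*q}
\]
belongs to $L^1(G)$ and depends continuously on $P$ in $L^1$. Here $\check\nu_P$ is the image of $\nu_P$ under inversion.

Put $O=\pi^k(\nu_P)$ and $D=1-\pi^k(g)$. The spectral theorem and Jensen's inequality give
\[
\|OD\|^{2q}\le2^{2q-1}\|(O^*O)^qD\|\le2^{2q-1}\|F_P-F_P*\delta_g\|_{L^1}+o(1),
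\]
uniformly for $P$ and $g$ in compact sets. The $L^1$ norm tends to zero as $g\to1$, uniformly for $P$ in compact sets. Averaging in $P$, and in $g$ against $\phi_i$, yields
\[
\lim_{i\to\infty}\lim_k\|\pi^k(\mu_k)-\pi^k(\mu_k*\phi_i)\|=0.
\]
For fixed $i$ we have $\mu_k*\phi_i\to\mu*\phi_i$ in $L^1$. This proves (a).

For a fixed representation $\pi$, the operators $\pi(\mu_k)$ converge weakly to $\pi(\mu)$. By (a), both $\pi(\mu*\phi_i)$ and $\pi(\mu_k)$ then converge to $\pi(\mu)$ in norm. Taking $\pi$ to be the universal representation proves (b).

Suppose that $\|\pi_\ell(\mu)\|=1$. This compact operator attains its norm at a unit vector $u$, so $\pi_\ell(g)u$ is constant for $g\in\supp\mu$. The image of $\mu$ in $\R^d$ is a nondegenerate Gaussian. Hence the image of $\supp\mu$ has full Lebesgue measure, and its difference set is $\R^d$. So the stabilizer of $u$ maps onto $G/[G,G]$ and equals $G$. Thus $\ell=0$.
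\end{proof}

\subsection{Detecting a point of $\Sigma(\Pi)$}
Fix $\ell\in\g^*$ and let $I=\dim\g$. Call a basis $Y_1,\dots,Y_I$ of $\g$ \emph{admissible} if its structure constants and the numbers $\ell([Y_i,Y_j])$ all have modulus at most $1$. Given such a basis, define
\begin{align*}
\mathcal B(C)&=\{\ell'\in\g^*:|(\ell'-\ell)(Y_j)|\le C\text{ for all }j\},\\
\lambda(\Pi)&=\inf_{\|u\|=1}\sum_j\|(d\Pi(Y_j)-i\ell(Y_j))u\|^2.
\end{align*}
The infimum is over $C^1$ vectors. By regularization, it is unchanged if we use only vectors of the form $\Pi(\phi)u'$ with $\phi\in C_c^\infty(G)$.

\begin{lemma}\label{coarse}
For every admissible basis and every unitary representation $\Pi$:
\begin{enumerate}
\item[(a)] if $\ell\in\Sigma(\Pi)$, then $\lambda(\Pi)\le C_0$, where $C_0$ depends only on $I$;
\item[(b)] if $\lambda(\Pi)\le C$, then $\Sigma(\Pi)$ meets $\mathcal B(C')$, where $C'$ depends only on $C$ and $I$.
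\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta:\g_{I,I}\to\g$ be the homomorphism sending the $j$th generator to $Y_j$. Let $\ell_0\in\g_{I,I}^*$ vanish on brackets and equal $\ell(Y_j)$ on the $j$th generator. For a representation $\pi$ of $G$, let $\tilde\pi$ be its pullback to $G_{I,I}$, multiplied by the character $e^{-i\ell_0}$. Then $\tilde\pi_{\ell'}=\pi_{\theta^*\ell'-\ell_0}$.

Let $H\in L^1(G_{I,I})$ be the heat kernel at time one of the sum of squares of the generators. Then $\|\tilde\pi(H)\|=e^{-\lambda(\pi)}$. Applying \eqref{maxnorm} to the image of $e^{-i\ell_0}H$ in $L^1(G)$ gives
\[
\lambda(\Pi)=\min_{\ell'\in\Sigma(\Pi)}\lambda(\pi_{\ell'}).
\]
The function $\tilde\ell\mapsto\|\pi_{\tilde\ell}(H)\|$ on $\g_{I,I}^*$ is positive and lower semicontinuous, so it has a positive lower bound on each ball. By admissibility, $\theta^*\ell-\ell_0$ lies in a ball depending only on $I$. This proves (a).

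The images of open balls form an open cover of the unitary dual of $G_{I,I}$. So the quasi-compact set $\{\|\pi(H)\|\ge e^{-C}\}$ lies in the image of one ball. If $\lambda(\pi_{\ell'})\le C$, then $\theta^*\ell''-\ell_0$ lies in that ball for some $\ell''$ in the orbit of $\ell'$. Evaluating on the generators proves (b).
\end{proof}

The constants in Lemma~\ref{coarse} do no harm, because a suitable basis makes $\mathcal B(C)$ small modulo the coadjoint action.

\begin{lemma}\label{box}
For every $C\ge1$ and every open neighborhood $\mathcal U$ of $\ell$, there is an admissible basis with $\mathcal B(C)\subset G\cdot\mathcal U$. Consequently, if a closed invariant set meets $\mathcal B(C)$ for a fixed $C$ and all admissible bases, then it contains $\ell$.
\end{lemma}

\begin{proof}
We use induction on $\dim\g$. In dimension one, take a long basis vector.

Suppose first that $\ell(Y)=0$ for some central $Y\ne0$. Take a basis given by the induction hypothesis for $\g/\R Y$ and $\mathcal U\cap Y^\perp$. Lift it to $\g$ and append $Y/\delta$. The new structure constants are $O(\delta)$. As $\delta\to0$, the compact sets $\mathcal B(C)$ decrease to the corresponding set for $\g/\R Y$, which lies in the open set $G\cdot\mathcal U$. So every small $\delta$ works.

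Otherwise the center is a line $\R Z$ with $\ell(Z)=1$. By Kirillov's lemma \cite[Lemma 1.1.12]{CG}, there are $X,Y$ with $[X,Y]=Z$ such that the centralizer $\g_0$ of $Y$ is an ideal and $\g=\R X\oplus\g_0$. Subtracting a multiple of $Z$ from $Y$, we arrange that $\ell(Y)=0$. Choose an open neighborhood $\mathcal U_0$ of $\ell|_{\g_0}$ with two properties: $|\ell'(Z)-1|<1/2$ on $\mathcal U_0$, and every $\ell'\in\g^*$ with $\ell'|_{\g_0}\in\mathcal U_0$ and $\ell'(X)=\ell(X)$ lies in $\mathcal U$.

Apply the first case to $\g_0$, $Y$ and $\mathcal U_0$, and append $\delta X$ to the resulting basis of $\g_0$. The bound $|\ell'(Z)-1|<1/2$ is invariant, so it holds on the whole box for $\g_0$. Since $C\ge1$, the coordinates of $Z$ have modulus less than $1/2$. Now $[\delta X,Y/\delta]=Z$, and the other brackets with $\delta X$ are $O(\delta)$. So the basis is admissible for small $\delta$.

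If $\ell'\in\mathcal B(C)$, an element of $\exp\g_0$ moves $\ell'|_{\g_0}$ into $\mathcal U_0$. The action of $\exp(tY)$ then fixes $\ell'|_{\g_0}$ and changes $\ell'(X)$ by $t\ell'(Z)$. A suitable $t$ brings $\ell'$ into $\mathcal U$.
\end{proof}

\section{Pseudodifferential operators acting on concentrated states}\label{S4}

In this section $h=h_k\to0$, and $\Op$ is the semiclassical Weyl quantization on $\R^n$; see \cite{Zw} for the calculus. The class $S(1)$ consists of the symbols with all derivatives bounded. We use the Fefferman--Phong inequality \cite{FP} in the following form: if $a\ge0$ ranges over a bounded subset of $S(1)$, then $\Op(a)\ge-Ch^2$.

A bounded sequence $u=(u_k)$ in $L^2(\R^n)$ is \emph{concentrated} if $\Op(a)u-a(0)u\to0$ for every $a\in S(1)$. The first lemma constructs the states that take the place of Gaussian beams.

\begin{lemma}\label{state}
Let $f_1,\dots,f_I$ be real symbols which vanish at $0$ and are $O(\ve)$ in $S(1)$, where $\ve=\ve_k\to0$. Suppose that on a fixed neighborhood of $0$,
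\begin{equation}\label{invol}
\{f_i,f_j\}=\sum_lc_{ij}^lf_l+hc_{ij}^0,
\end{equation}
with coefficients that are bounded in $C^\infty$ and have modulus at most $K$. Then there is a concentrated sequence of unit vectors $u$ with
\[
\lim_kh^{-1}\|\Op(f_i)u\|\le C(n,I,K)\quad\text{for all }i.
\]
\end{lemma}

\begin{proof}
The problem is local. Indeed, suppose that $f$ and $f'$ are $O(\ve)$ in $S(\langle\rho\rangle^2)$ and agree near $0$. If $0\le\chi\le1$ has small support and equals $1$ near $0$, then
\[
\Op(f)\Op(\chi)=\Op(\chi)\Op(f')+O(\ve h).
\]
So replacing $u$ by $\Op(\chi)u=u+o(1)$ transfers a bound from $f'$ to $f$. We may therefore insert cutoffs without further comment.

We use induction on $n$, the case $n=0$ being trivial. Let $\sigma=\max_i|df_i(0)|$, and suppose that the maximum is attained at $i=1$. If $\sigma\le h^{1/2}$, take the standard Gaussian coherent state. Taylor's formula gives $\|\Op(f_i)u\|\le C_n\sigma h^{1/2}+O(\ve h)$, as required.

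\emph{Normalization.} Suppose that $\sigma>h^{1/2}$. Put
\[
\tilde\ve=\ve^{1/2},\qquad\varrho=\sigma/\tilde\ve\to0,\qquad\tilde h=h/\varrho^2\le\tilde\ve^2,\qquad\tilde f_i(\rho)=\varrho^{-2}f_i(\varrho\rho).
\]
A unitary dilation carries $h^{-1}\Op_h(f_i)$ to $\tilde h^{-1}\Op_{\tilde h}(\tilde f_i)$. The form of \eqref{invol} is preserved, and concentration in the new variables implies concentration in the old ones. The derivatives of $\tilde f_i/\tilde\ve$ of order at least two tend to zero uniformly. Its gradient at $0$ has length at most one, with equality for $i=1$. We now drop the tildes.

After a linear symplectic rotation, $f_1=\ve(\xi_1+\psi)$, where $\psi$ vanishes to second order at $0$ and tends to zero locally in $C^\infty$. For $0\le t\le1$, solve
\[
\{\xi_1+t\psi,q_t\}=\psi,\qquad q_t|_{x_1=0}=0
\]
near $0$, and cut off the solution. Then $q_t=O(|\rho|^3)$, and the time-one Hamilton flow of $q_t$ pulls $\xi_1+\psi$ back to $\xi_1$ near $0$. We conjugate by the unitary propagator of $\Op(q_t)$. By Egorov's theorem the error in $\Op(f_i)$ is $O(\ve h)$. We may thus assume that, near $0$,
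\[
f_1=\ve\xi_1,\qquad f_i(x_1,\xi_1,\rho')=f_i(x_1,0,\rho')+\ve\xi_1\zeta_i,\qquad h\le\ve^2,
\]
where the $\zeta_i$ are bounded in $C^\infty$ and $|\zeta_i|\le2$.

\emph{Induction.} Put $\bar f_i(\rho')=f_i(0,0,\rho')$. Since $\{f_1,f_i\}=\ve\partial_{x_1}f_i$, on the set $x_1=\xi_1=0$ we have
\[
\{\bar f_i,\bar f_j\}=\{f_i,f_j\}-\zeta_i\{f_1,f_j\}+\zeta_j\{f_1,f_i\}.
\]
So the $\bar f_i$ satisfy \eqref{invol} in dimension $n-1$, with constant $5K$. Let $u'$ be the sequence given by the induction hypothesis. Fix $\phi\in C_c^\infty(-1,1)$ of norm one, and put
\[
u(x)=\ve^{-1/2}\phi(x_1/\ve)u'(x').
\]
This sequence is concentrated, because $\ve\to0$ and $h/\ve\to0$.

We have $h^{-1}\Op(\ve\xi_1\zeta_i)=\Op(\zeta_i)\ve D_{x_1}+O(\ve)$. Applied to $u$, this has norm at most $2\|\phi'\|+o(1)$. For the remaining term, \eqref{invol} with first index $1$ is a linear differential system in $t=x_1/\ve$. Solving it gives, for $|t|\le1$ and $\rho'$ near $0$,
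\[
f_i(\ve t,0,\rho')=\sum_lM_{il}(t,\rho')\bar f_l(\rho')+hM_{i0}(t,\rho').
\]
The coefficients are bounded in $C^\infty$ and have modulus at most $C(I,K)$. Quantizing in $\rho'$ for each fixed $t$ gives
\[
\sum_l\Op(M_{il})\Op(\bar f_l)+h\Op(M_{i0})+O(\ve h).
\]
Applied to $u'$, this has norm at most $(C(n,I,K)+o(1))h$, uniformly in $t$. Integration in $x_1$ completes the proof.
\end{proof}

Now fix $0<c\le1$. Let $Y\mapsto p_Y$ be linear maps, depending on $k$, from $\R^d$ to real symbols, with $p_Y=O(h^c|Y|)$ in $S(1)$. Choose $R$ with $(R+1)c\ge10$, and let $\g=\g_{d,R}$ and $G=G_{d,R}$. Identify $\g$ with the space of Lie polynomials of degree at most $R$. We extend $p_Y$ to $Y\in\g$ by Poisson brackets, and we extend $\Phi(Y)=ih^{-1}\Op(p_Y)$ from $\R^d$ to $\g$ by commutators. For $Y,Y'$ in bounded sets, the symbol calculus gives
\begin{equation}\label{almost}
\begin{gathered}
\Phi(Y)=ih^{-1}\Op(p_Y)+O(h^c),\qquad[\Phi(Y),\Phi(Y')]=\Phi([Y,Y'])+O(h^9),\\
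\{p_Y,p_{Y'}\}=p_{[Y,Y']}+O_{S(1)}(h^{10}).
\end{gathered}
\end{equation}
For $\rho\in\R^{2n}$ define $\ell_\rho\in\g^*$ by $\ell_\rho(Y)=h^{-1}p_Y(\rho)$. Let $\Gamma$ be the set of limits of $\ell_{\rho_k}$ along sequences $\rho_k\to0$.

The set $\Gamma$ is closed, since it is the zero set of $\ell\mapsto\lim_k\inf_\rho(|\rho|+|\ell_\rho-\ell|)$. It is also $G$-invariant. Indeed, in bounded time the Hamilton flow of $p_Y$ moves points by $O(h^c)$, and along it $\frac{d}{dt}\ell_\rho(Y')=\ell_\rho([Y,Y'])+O(h^9)$.

\begin{prop}\label{local}
Let $e=e^k$ be frames in $\R^d$, and let $S'(t)$ be the propagator of $\partial_tu=\sum_j\Phi(e_j(t))^2u$. Then $S'(T)$ preserves concentration, and
\[
\sup_u\lim_k\|S'(T)u\|=\max_{\ell\in\Gamma}\lim_k\|\pi_\ell(\mu_{e^k})\|,
\]
where the supremum is over concentrated sequences of unit vectors.
\end{prop}

\begin{proof}
\emph{Step 1: $S'(T)$ is an average of unitary operators.} Put $\pi^k(\exp Z)=e^{\Phi(Z)}$. In this step, error terms may grow polynomially in $Z$ or $g$, and $|Y|\le1$. Differentiating $e^{t\Phi(Z)}\Phi(e^{(1-t)\operatorname{ad}Z}Y)e^{-t\Phi(Z)}$ and using \eqref{almost} gives
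\[
e^{\Phi(Z)}\Phi(Y)e^{-\Phi(Z)}=\Phi(e^{\operatorname{ad}Z}Y)+O(h^9).
\]
The formula for the derivative of the exponential map then gives
\begin{equation}\label{der}
\partial_t\pi^k(e^{tY}g)=\Phi(Y)\pi^k(e^{tY}g)+O(h^9).
\end{equation}
Hence $F(t)=\pi^k(e^{tY}g)-e^{t\Phi(Y)}\pi^k(g)$ is $O(h^9)$ for bounded $t$, and $\pi^k$ is an asymptotic representation.

Duhamel's formula gives $F'''=O(h^{-3})$. A second difference with step $h^4$ now shows that $F''(0)=O(h)$. By It\^o's formula and the moment bounds in the proof of Lemma~\ref{compact}, $\mathbb E\,\pi^k(g_t)$ solves the equation for $S'(t)$ with error $O(h\sum_j|e_j(t)|^2)$. The propagators of that equation are contractions, so
\begin{equation}\label{FK}
S'(T)=\pi^k(\mu_{e^k})+O(h).
\end{equation}
For $a\in S(1)$ we have $[\Phi(Z),\Op(a)]=O(h^c)$. Hence $\pi^k(g)$ preserves concentration, and by tightness so does $S'(T)$.

\emph{Step 2: the limit representation.} Concentrated sequences, modulo those tending to zero, form a Hilbert space $\mathcal H$ with inner product $\lim_k\langle u_k,u_k'\rangle$. It is a closed subspace of the ultrapower of $L^2(\R^n)$. Let $\mathcal K\subset\mathcal H$ be the closed subspace defined by
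\[
\lim_{\delta\to0}\lim_k\sup_{|Z|\le\delta}\|e^{\Phi(Z)}u_k-u_k\|=0.
\]
The $\pi^k$ induce a strongly continuous unitary representation $\Pi$ of $G$ on $\mathcal K$.

Let $\phi\in L^1(G)$. By continuity of translations in $L^1$, the sequence $\pi^k(\phi)$ and its adjoint map $\mathcal H$ into $\mathcal K$. On $\mathcal K$ this sequence acts as $\Pi(\phi)$, as one sees from Riemann sums. So its norm on $\mathcal H$ is $\|\Pi(\phi)\|$. With $\mu=\lim_k\mu_{e^k}$, we deduce from \eqref{FK}, Lemma~\ref{compact} and \eqref{maxnorm} that
\[
\sup_u\lim_k\|S'(T)u\|=\|\Pi(\mu)\|=\max_{\ell\in\Sigma(\Pi)}\lim_k\|\pi_\ell(\mu_{e^k})\|.
\]
It remains to show that $\Sigma(\Pi)=\Gamma$.

\emph{Step 3: $\Sigma(\Pi)\subset\Gamma$.} Let $\ell\in\Sigma(\Pi)$, and fix a basis $(Y_j)$ admissible for $\ell$. Put $y_j=h^{-1}p_{Y_j}-\ell(Y_j)$. By \eqref{der} and integration by parts, the sequence $\Phi(Y)$ acts as $d\Pi(Y)$ on sequences of the form $\pi^k(\phi)u'$, where $\phi\in C_c^\infty(G)$ and $u'\in\mathcal K$. So Lemma~\ref{coarse}(a) gives a concentrated sequence of unit vectors with
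\[
\lim_k\sum_j\|\Op(y_j)u\|^2\le C_0+1.
\]
Also $\Op(y_j)^2=\Op(y_j^2)+O(h^{2c})$.

Suppose that $\sum y_j^2\ge C_0+2$ on a fixed neighborhood of $0$. For a cutoff $0\le\chi\le1$ supported there, with $\chi(0)=1$, the symbol $\sum y_j^2-(C_0+2)\chi$ is nonnegative and is $O(h^{2c-2})$ in $S(1)$. By the Fefferman--Phong inequality, its quantization is at least $-O(h^{2c})$. Testing on $u$ gives $C_0+1\ge C_0+2$, which is absurd.

Hence there are points $\rho_k\to0$ with $\sum y_j(\rho_k)^2\le C_0+2$. The limit of $\ell_{\rho_k}$ lies in $\Gamma\cap\mathcal B(\sqrt{C_0+2})$. This holds for every admissible basis, so $\ell\in\Gamma$ by Lemma~\ref{box}.

\emph{Step 4: $\Gamma\subset\Sigma(\Pi)$.} Let $\ell=\lim\ell_{\rho_k}$ with $\rho_k\to0$, and fix a basis admissible for $\ell$. By \eqref{almost}, the symbols
\[
f_j(\rho)=p_{Y_j}(\rho_k+\rho)-p_{Y_j}(\rho_k)
\]
satisfy \eqref{invol}. The $c_{ij}^l$ are the structure constants, and $c_{ij}^0=\ell([Y_i,Y_j])+o(1)$. Apply Lemma~\ref{state} with $K=2$, and translate back in phase space. We obtain a concentrated sequence of unit vectors with
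\[
\lim_k\|(\Phi(Y_j)-i\ell(Y_j))u\|\le C_1,
\]
where $C_1$ depends only on $n$ and $\dim\g$. It follows that $u\in\mathcal K$ and that
\[
\|e^{-it\ell(Y_j)}\Pi(e^{tY_j})u-u\|\le C_1|t|.
\]
So $u$ is a $C^1$ vector, and $\lambda(\Pi)\le C_1^2\dim\g$. Lemmas~\ref{coarse}(b) and~\ref{box} give $\ell\in\Sigma(\Pi)$.
\end{proof}

\section{The upper and lower bounds for $\alpha$}\label{S5}

By Section~\ref{S2}, the formula for $\alpha$ is a consequence of the following identity.

\begin{prop}\label{essnorm}
For every $T>0$ we have $\|e^{TA_1}\|_\ess=\Theta(T)$. If this number is positive, it is the value of some model.
\end{prop}

Put $S(t)=e^{it\Lambda}e^{tA_1}$, which has the same essential norm as $e^{tA_1}$. It is the propagator of
\[
\partial_tu=-\Big(\sum_jX_j(t)^2+V(t)\Big)u,\qquad X_j(t)=e^{it\Lambda}X_je^{-it\Lambda},\quad V(t)=e^{it\Lambda}Ve^{-it\Lambda}.
\]
By Egorov's theorem, $X_j(t)$ and $V(t)$ have symbols $a_j^t$ and $v\circ\varphi_t$, modulo terms of negative order.

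We need a comparison estimate. Let $\tilde S$ be the propagator of an equation of the same form, with coefficients $\tilde X_j(t)$ and $\tilde V(t)$. Suppose either that $\tilde S=S$ and $\J$ is smoothing, or that the coefficients are bounded self-adjoint operators on $L^2(\R^n)$ and $\J:L^2(\R^n)\to C^\infty(M)$ is continuous. With $E_j(t)=X_j(t)\J-\J\tilde X_j(t)$, we have
\begin{equation}\label{compare}
\|S(T)\J-\J\tilde S(T)\|\le C\sup_{0\le t\le T}\Big(\sum_j\|E_j(t)\|+\|V(t)\J-\J\tilde V(t)\|\Big),
\end{equation}
where $C$ depends only on $T$ and on bounds for $V$ and $\tilde V$.

To prove this, differentiate $\langle\J u(t),u'(t)\rangle$, where $u(t)=\tilde S(t)u$ and $u'(t)=e^{it\Lambda}e^{(T-t)A_1^*}u'$ have smooth data. Then use the identity
\[
X_j^2\J-\J\tilde X_j^2=X_jE_j+E_j\tilde X_j.
\]
The energy identities bound $\int_0^T\|\tilde X_j(t)u(t)\|^2\,dt$ by $C\|u\|^2$, and $\int_0^T\|X_j(t)u'(t)\|^2\,dt$ by $C\|u'\|^2$. The Cauchy--Schwarz inequality gives \eqref{compare}.

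\subsection{Blowing up at a sequence of points}
Fix $\delta=(1-s)/(100n)$. Let $\rho_k=(x_k,\xi_k)\to\infty$. We work in a chart around $\lim x_k$ in which the Riemannian measure is Lebesgue measure. Put
\[
h=|\xi_k|^{-1},\qquad\hbar=h^{1-2\delta},\qquad\iota(x,\xi)=(x_k+h^\delta x,\ \xi_k+h^{\delta-1}\xi).
\]
A unitary operator $\mathcal T$, composed of a translation, a modulation and a dilation, satisfies $\mathcal T^{-1}\Op_1(a)\mathcal T=\Op_\hbar(a\circ\iota)$. Moreover, the map $a\mapsto\hbar\,a\circ\iota$ preserves Poisson brackets.

On compact sets, the derivatives of $a_j^t\circ\iota$ of order $l$ are $O(h^{\delta l-s})$. Let $P_j^t$ be its Taylor polynomial at $0$ of degree $\lfloor2/\delta\rfloor$. Then
\begin{equation}\label{taylor}
a_j^t\circ\iota=P_j^t+O(h)\quad\text{in }C^\infty\text{ on the unit ball, uniformly for }t\in[0,T].
\end{equation}
Each Taylor coefficient, as a function of $(t,j)$, is a smooth element of $L^2([0,T];\R^J)$. The number $d_0$ of these coefficients is independent of $k$. Call frames $e=e^k$ in a fixed $\R^d$ \emph{adapted} to $\rho_k$ if the span of their components contains these $d_0$ functions. Adapted frames exist. Any sequence of frames can be made adapted by adding $d_0$ components.

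Given adapted frames, fix a real $\chi_1\in C_c^\infty(\R^{2n})$ equal to $1$ near the closed unit ball, and put
\[
p_Y=\hbar\chi_1\sum_j\int_0^T(Y\cdot e_j(t))P_j^t\,dt,\qquad Y\in\R^d.
\]
Then $p_{e_j(t)}=\hbar\chi_1P_j^t$, and $p_Y=O(h^{1-s-2\delta}|Y|)$ in $S(1)$. So Section~\ref{S4} applies, with semiclassical parameter $\hbar$, with $c=(1-s-2\delta)/(1-2\delta)$, and with a fixed $R\ge r$. By \eqref{taylor}, for brackets of length at most $R$,
\begin{equation}\label{match}
\ell_\rho(e_\bj^\bt)=a_\bj^\bt(\iota\rho)+O(h),\qquad|\rho|\le1.
\end{equation}
For any frame, orthonormality shows that
\begin{equation}\label{iso}
\ell'\longmapsto\Big(\sum_{q\le R}\ \sum_{\bj\text{ of length }q}\ \int_{[0,T]^q}|\ell'(e_\bj^\bt)|^2\,d\bt\Big)^{1/2}
\end{equation}
is a norm on $\g_{d,R}^*$ which does not depend on the frame.

Let $\chi_0$ be a cutoff supported in the unit ball and equal to $1$ near $0$. Let $\psi$ be a fixed cutoff in the chart, equal to $1$ near $\lim x_k$. Put $\J=\psi\mathcal T\Op_\hbar(\chi_0)$. If $u$ is concentrated, then $\|\J u\|=\|u\|+o(1)$, and $\J u$ tends weakly to zero. We apply \eqref{compare} with
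\[
\tilde X_j(t)=\hbar^{-1}\Op_\hbar(p_{e_j(t)}),\qquad\tilde V(t)=v(\varphi_t\rho_k).
\]
By the symbol calculus and \eqref{taylor}, both $X_j(t)\J$ and $\J\tilde X_j(t)$ equal
\[
\psi\mathcal T\Op_\hbar(\chi_0\,a_j^t\circ\iota)+O(h^{1-s-2\delta}).
\]
Likewise $V(t)\J-\J\tilde V(t)\to0$. Proposition~\ref{local} now gives
\begin{equation}\label{blow}
\sup_u\lim_k\|S(T)\J u\|=\max_{\ell\in\Gamma}\lim_ke^{-\int_0^Tv(\varphi_t\rho_k)\,dt}\,\|\pi_\ell(\mu_{e^k})\|,
\end{equation}
where the supremum is over concentrated sequences of unit vectors.

\subsection{The upper bound for $\alpha$}
We show that $\|S(T)\|_\ess\ge\Theta(T)$. Take a model $(d,\ell,e^k,\rho_k)$, and enlarge its frames to adapted frames $\tilde e^k$ in $\R^{d+d_0}$. The projection onto $\R^d$ extends to a surjective homomorphism $\g_{d+d_0,R}\to\g_{d,r}$, which carries $\mu_{\tilde e^k}$ to $\mu_{e^k}$. If $\tilde\ell$ is the pullback of $\ell$, then
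\[
\|\pi_{\tilde\ell}(\mu_{\tilde e^k})\|=\|\pi_\ell(\mu_{e^k})\|.
\]
Brackets of length greater than $r$ have negative degree, so \eqref{modelconv} holds for $\tilde\ell$, $\tilde e^k$ and all $q\le R$. By \eqref{match} at $\rho=0$ and \eqref{iso}, we get $\tilde\ell\in\Gamma$. The right side of \eqref{blow} is therefore at least the value of the model. The left side is at most $\|S(T)\|_\ess$.

\subsection{The lower bound for $\alpha$}
Suppose that $\|S(T)\|_\ess>0$. We construct a model whose value is at least this number.

Using a finite atlas, cover $\{|\xi|\ge1\}$ with bounded overlap by cells
\[
|x-x_\nu|\lesssim h_\nu^{2\delta},\qquad|\xi-\xi_\nu|\lesssim h_\nu^{2\delta-1},\qquad h_\nu=|\xi_\nu|^{-1}.
\]
Choose real symbols $\chi_\nu$ supported in these cells and bounded in $S^0_{1-2\delta,2\delta}$, with $\sum\chi_\nu^2=1$ for $|\xi|\ge1$. Let $Q_\nu$ be the image of $\chi_\nu$ under a fixed quantization on $M$. There are $O(h^{-4n\delta})$ cells with $h\le h_\nu\le2h$. Hence $\sum h_\nu^{c'}<\infty$ for every $c'>4n\delta$.

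The operator $Q_\nu^*Q_\nu$ differs from the quantization of $\chi_\nu^2$ by $O(h_\nu^{1-4\delta})$. By \eqref{compare},
\[
\|[S(T),Q_\nu]\|=O(h_\nu^{1-s-2\delta}).
\]
All of these errors are compact operators, and their norms are summable. Choose unit vectors $u_k$ tending weakly to zero with $\|S(T)u_k\|\to\|S(T)\|_\ess$. It follows that
\[
\sum_\nu\|Q_\nu u_k\|^2\to1,\qquad\sum_\nu\|S(T)Q_\nu u_k\|^2\to\|S(T)\|_\ess^2.
\]
Each fixed $\nu$ contributes $o(1)$. By dominated convergence, so do all the terms with $\|Q_\nu u_k\|\le h_\nu$ taken together. We can therefore choose $\nu=\nu_k\to\infty$ with $\|Q_\nu u_k\|\ge h_\nu$ such that the unit vectors $u_k'=Q_\nu u_k/\|Q_\nu u_k\|$ satisfy
\[
\lim_k\|S(T)u_k'\|\ge\|S(T)\|_\ess.
\]

Blow up at the centers $\rho_k$ of these cells, using any adapted frames. The symbol $\chi_\nu\circ\iota$ is supported in $|\rho|\le Ch^\delta$. Since $\|Q_\nu u_k\|\ge h_\nu$, the $O(h^\infty)$ errors of the calculus remain negligible after normalization. So $u=\mathcal T^{-1}\psi u_k'$ is concentrated, and $u_k'=\J u+o(1)$. By \eqref{blow}, there is an $\ell\in\Gamma$ with
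\[
\lim_ke^{-\int_0^Tv(\varphi_t\rho_k)\,dt}\,\|\pi_\ell(\mu_{e^k})\|\ge\|S(T)\|_\ess.
\]
Write $\ell=\lim\ell_{\rho_k'}$ with $\rho_k'\to0$. By \eqref{match} and \eqref{iso}, condition \eqref{modelconv} holds at the points $\iota\rho_k'$ for all $q\le R$. In particular $\ell$ vanishes in degrees greater than $r$, so $\ell$ and $\pi_\ell$ descend to step $r$. The integrals of $v$ along the trajectories of $\rho_k$ and $\iota\rho_k'$ have the same limit. This gives the required model and proves Proposition~\ref{essnorm}.

\begin{proof}[Proof of Theorem~\ref{T2}]
Proposition~\ref{essnorm} and Lemmas~\ref{GP} and~\ref{half} give
\[
L_\infty=\gamma(A_1)=\gamma(A),\qquad\alpha=2\min\{-D_0,L_\infty\}.
\]
The essential norm is submultiplicative, so $L_\infty\ge L(T)$ for every $T$. Now let $v=0$.

If $m<2-2/\kappa$, then $\kappa>r$, and the brackets of length at most $r$ vanish at some $(x,\xi)\in S^*M$. The points $(x,k\xi)$, together with $\ell=0$ and any frames, form a model of value $1$. This proves (a).

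Otherwise $\kappa\le r$. By compactness, finitely many brackets of length at most $\kappa$ have no common zero. After composing them with the flow, we may assume that all their times lie in some interval $[0,T]$. By continuity and homogeneity, for $|\xi|\ge1$,
\[
\sum_{q\le\kappa}\sum_\bj\int_{[0,T]^q}|a_\bj^\bt(x,\xi)|^2\,d\bt\ge C^{-1}|\xi|^{2-\kappa(2-m)}.
\]
If $m>2-2/\kappa$, the right side tends to infinity. By \eqref{iso} there is then no model, and $L(T)=\infty$. If $m=2-2/\kappa$, every model has $\ell\ne0$, so its value is less than $1$ by Lemma~\ref{compact}. Since $\Theta(T)$ is either zero or attained, $L(T)>0$.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S6}

Suppose that $A(f_0,f_1)=i\tau(f_0,f_1)$ with $\tau$ real and $(f_0,f_1)\ne0$. Then $Wf_1=0$ by \eqref{diss}, and so $\Lambda^2f_1=\tau^2f_1$. Moreover $f_1\ne0$, because $\Lambda$ is injective on $L^2_0$. Conversely, an eigenfunction in $\ker W$ gives such an eigenvector of $A$. So for every $m$, Assumption~\ref{A2} says exactly that $A$ has no eigenvalue on the imaginary axis. In particular it is necessary for exponential decay.

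\emph{The case $m<2$.} By Theorem~\ref{T2}, $L_\infty>0$ is equivalent to Assumption~\ref{A1}. When it holds, Lemma~\ref{GP} shows that only finitely many eigenvalues lie in some half-plane $\Real z\ge-\beta$ with $\beta>0$. Then $D_0<0$ is equivalent to Assumption~\ref{A2}. The formula for $\alpha$ finishes this case.

\emph{The case $m>2$.} Exponential decay would make $A$ invertible. For smooth $f_1$, put $f_0=-2\Lambda^{-1}Wf_1$, where $\Lambda^{-1}$ is zero on constants. The second component of $A(f_0,f_1)$ is $-2$ times the mean of $Wf_1$, so
\[
\|f_0\|\le C\|A(f_0,f_1)\|\le C\|f_1\|_{H^1}.
\]
Thus $\Lambda^{-1}W$ would be bounded from $H^1$ to $L^2$. This is impossible, since it has a nonzero principal symbol of order $m-1>1$.

\emph{The case $m=2$.} Suppose that Assumption~\ref{A2} holds and that exponential decay fails. We must show that $\kappa=\infty$. By the Gearhart--Pr\"uss theorem and symmetry, there are unit vectors $U=(f_0,f_1)$ and real numbers $\tau\le0$ with
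\[
(A-i\tau)U=(F_0,F_1)\to0.
\]
By \eqref{diss}, $B_jf_1\to0$ in $L^2$, and hence $Wf_1\to0$ in $H^{-1}$.

If $\tau$ is bounded along a subsequence, then $f_1$ is bounded in $H^1$, and we may assume that it converges in $L^2$. Since $\Lambda f_0=-i\tau f_1+o_{H^{-1}}(1)$, we may assume that $f_0$ also converges in $L^2$. The limit is an eigenvector with imaginary eigenvalue, which is excluded.

So $\tau=-1/h$ with $h\to0$. The right side of \eqref{pm} tends to zero in $H^{-1}$. As in Lemma~\ref{half}, it follows that $\|f_1\|^2\to1/2$, and that $(1-\chi(h\Lambda))f_1\to0$ for every cutoff $\chi$ equal to $1$ near $1$. Hence a subsequence of $f_1$ has a nonzero semiclassical measure $\nu$, carried by $S^*M$.

Let $Q=\Op_h(q)$ with $q\in C_c^\infty(T^*M\setminus0)$. From $\langle h^{m/2}QB_jf_1,f_1\rangle\to0$ we see that $b_j=0$ on $\supp\nu$. With $P=h\Lambda^2-h^{-1}$, eliminating $f_0$ gives
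\[
Pf_1=2iWf_1+h\Lambda F_0+iF_1.
\]
Since $B_jQf_1=QB_jf_1+[B_j,Q]f_1$ is bounded in $L^2$, we get $\langle Pf_1,Qf_1\rangle\to0$. The same holds for $Q^*$, so $\langle[P,Q]f_1,f_1\rangle\to0$. Thus $\nu$ is invariant under $\varphi_t$.

Because $b_j$ is real, $B_j-B_j^*$ has order zero. Also
\[
\langle[B_j,Q]f_1,f_1\rangle=\langle(B_j-B_j^*)Qf_1,f_1\rangle+o(1).
\]
In the limit, $\int(\{b_j,q\}-c_jq)\,d\nu=0$ for a smooth function $c_j$ independent of $q$. This is a transport equation for $\nu$, so $\supp\nu$ is invariant under the Hamilton flow of $b_j$.

Consequently every $a_j^t$ vanishes on $\supp\nu$, and its Hamilton flow preserves that set. By induction on the length, all brackets vanish there. So $\kappa=\infty$, and Theorem~\ref{T1} is proved. \qed

\begin{rmk}\label{complex}
Up to and including the invariance under $\varphi_t$, the last argument applies to every $m\le2$ and to complex $b_j$. It produces a geodesic on which $w$ vanishes. So $\kappa=1$ and Assumption~\ref{A2} imply exponential decay in this generality.
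\end{rmk}

\section{Damping of order one and a class of examples}\label{S7}

\begin{proof}[Proof of Theorem~\ref{T3}]
Here $r=2$. A functional on $\g_{d,2}$ is a pair $(\ell_1,\omega)$, consisting of a linear form and a skew form on $\R^d$. The representation $\pi_{(\ell_1,\omega)}$ is the product of the character $e^{i\ell_1}$ and the Schr\"odinger representation $\pi_{(0,\omega)}$ attached to $\R^d/\ker\omega$. We claim that
\begin{equation}\label{shift}
\|\pi_{(\ell_1,\omega)}(\mu_e)\|\le\|\pi_{(0,\omega)}(\mu_e)\|.
\end{equation}
The operator on the left is the propagator of $-\sum_j(Z_j(t)+c_j(t))^2$, where the $Z_j(t)$ are linear in position and momentum and the $c_j(t)$ are scalars. Take its $l$th tensor power. An orthogonal change of the $l$ copies of the variables replaces the shifts $(c_j,\dots,c_j)$ by $(\sqrt l\,c_j,0,\dots,0)$. The first factor is still a contraction, so
\[
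\|\pi_{(\ell_1,\omega)}(\mu_e)\|^l\le\|\pi_{(0,\omega)}(\mu_e)\|^{l-1}.
\]
Letting $l\to\infty$ proves \eqref{shift}.

Let $\rho=(x,\xi)\in K_T$. Choose a frame $e$ and a linear map $\theta$ with $da_j^t(\rho)=\theta e_j(t)$, and put $\omega_\rho(Y,Y')=\{\theta Y,\theta Y'\}$. Then $S_\rho(T)=\Pi_\rho(\mu_e)$, where $d\Pi_\rho(Y)=i\Op_1(\theta Y)$ for $Y\in\R^d$. Diagonalize these operators for $Y\in\ker\omega_\rho$ and apply the Stone--von Neumann theorem. This shows that $\Sigma(\Pi_\rho)$ consists of pairs $(\ell_1,\omega_\rho)$ and contains $(0,\omega_\rho)$. By \eqref{shift},
\[
\|S_\rho(T)\|=\|\pi_{(0,\omega_\rho)}(\mu_e)\|.
\]
The functional $(0,\omega_\rho)$, the frame $e$ and the points $(x,k\xi)$ form a model. So $\Theta(T)$ is at least the supremum in the theorem.

Conversely, take a model with $\ell=(\ell_1,\omega)$. Along a subsequence, the directions of $\rho_k$ converge to some $\rho\in S^*M$. Since $a_j^t$ has degree $1/2$, condition \eqref{modelconv} forces $\rho\in K_T$. By \eqref{shift}, it suffices to show that $\|\pi_{(0,\omega)}(\mu_{e^k})\|\to\|S_\rho(T)\|$ along a subsequence.

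Projecting the frames orthogonally onto $(\ker\omega)^\perp$ does not change these norms. So we may assume that $\omega$ is invertible, allowing dimension zero. View $e^k$ as an isometry $E_k$ into $L^2([0,T];\R^J)$. By \eqref{modelconv}, $E_k\omega E_k^*$ converges in norm to the finite rank operator $\mathcal C$ with kernel $\{a_i^t,a_j^{t'}\}(\rho)$. Hence
\[
E_k=\mathcal CE_k\omega^{-1}+o(1),
\]
and a subsequence converges to a frame $E$ with $E\omega E^*=\mathcal C$. This identity determines the pair $(E,\omega)$ up to an orthogonal change of variables. The pair therefore agrees with the one obtained from $(e,\omega_\rho)$ by the same projection. By the It\^o isometry, $L^2$ convergence of frames implies weak convergence of their measures. Lemma~\ref{compact}(b) finishes the proof.
\end{proof}

In the first three examples, $M=\R^2/2\pi\mathbb Z^2$ is the flat torus and $D_1=-i\partial_{x_1}$.

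\begin{example}[An explicit rate without geometric control]
Let $W=B^*B$ with $B=c\sin(x_1)\langle D\rangle^{1/2}$ and $c>0$. Then $m=1$, and $W$ is injective. For every $T$ we have $K_T=S^*M\cap\{\xi_1=\sin x_1=0\}$, so geometric control fails. On this set the one nonzero form $da_j^t$ is $\pm c(dx_1+t\,d\xi_1)$. Hence
\[
S_\rho(T)=e^{iTD_1^2/2}e^{-TH},\qquad H=\tfrac i2D_1^2+c^2x_1^2.
\]
On $L^2(\R)$ the operator $e^{-TH}$ is compact for $T>0$, and $H$ has eigenvalues $(2l+1)ce^{i\pi/4}/\sqrt2$ for $l\ge0$; see \cite{HP}. Therefore $L_\infty=c/2$, and
\[
\alpha=\min\{-2D_0,c\}>0.
\]
Here $L_\infty$ scales like the square root of $W$, whereas at order zero it scales linearly.
\end{example}

\begin{example}[Every threshold occurs]
Fix an integer $l\ge2$ and an order $m\ge0$. Put
\[
B_1=\langle D\rangle^{m/2-1}D_1,\qquad B_2=\sin^{l-1}(x_1)\langle D\rangle^{m/2}.
\]
Assumption~\ref{A2} holds because $B_2$ is injective. The transported symbols are
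\[
|\xi|^{m/2-1}\xi_1\qquad\text{and}\qquad|\xi|^{m/2}\sin^{l-1}(x_1+t\xi_1/|\xi|).
\]
Their common zero set is $\{\xi_1=\sin x_1=0\}$. Near it, give $\sin x_1$ weight $1$, give $\xi_1$ weight $l-1$, and give the other variables weight $0$. Both symbols have weight at least $l-1$, and a Poisson bracket lowers the total weight by at most $l$. So a bracket of length $q$ has weight at least $l-q$, and it vanishes on this set if $q<l$.

On $\{\xi_1=0\}$ the Hamilton field of $b_1$ is $|\xi|^{m/2-1}\partial_{x_1}$. Applying it $l-1$ times to $b_2$ gives a bracket of length $l$ which is nonzero on the common zero set. Hence $\kappa=l$, and the energy decays exponentially exactly when $2-2/l\le m\le2$.
\end{example}

\begin{example}[The exceptional case]
Let $m=2$, $B_1=D_1+c$ and $B_2=e^\Delta$. For every real $c$, the principal symbols are $\xi_1$ and $0$, the step is infinite, and Assumption~\ref{A2} holds. If $c=0$, then $We^{ilx_2}=e^{-2l^2}e^{ilx_2}$, so there is no exponential decay. If $c=1/2$, then $W\ge1/4$. A failure of exponential decay would give, as in Section~\ref{S6}, a sequence with $B_jf_1\to0$ and $\|f_1\|^2\to1/2$, which is impossible. So the principal symbols do not decide the case $(m,\kappa)=(2,\infty)$.
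\end{example}

\begin{example}[Complex symbols]
On the round sphere $\mathbb S^2$, let $\Omega_1,\Omega_2,\Omega_3$ be the angular momentum operators. Put
\[
B_1=\langle\Lambda\rangle^{m/2-1}(\Omega_1+i\Omega_2),\qquad B_2=e^\Delta.
\]
Assumption~\ref{A2} holds. The step is $2$, because $[\Omega_1,\Omega_2]=i\Omega_3$ and $\sum\Omega_j^2=-\Delta$. However, $B_1$ annihilates the highest weight harmonic of degree $l$, on which $W$ acts as $e^{-2l(l+1)}$. So there is no exponential decay for any $m$. The reality hypothesis in Theorem~\ref{T1} therefore cannot be removed at any order $1\le m\le2$.
\end{example}

\end{document}
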